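\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\lleft}{\mathit{left}}
\newcommand{\rright}{\mathit{right}}
\newcommand{\norm}{\mathit{norm}}

\title{A convexity proof for the detection of cycles\\ in timed automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Deshpande, Herbreteau, Srivathsan, Tran and Walukiewicz gave a polynomial test for whether a cycle of a timed automaton can be iterated forever, and from which valuations. Their proof pumps paths in an unfolded constraint graph. We give a short proof by convexity: until the limit zone is reached, every iteration establishes a new constraint touching that zone, and there are only quadratically many such constraints. The argument uses no graphs and no regions, and it needs no separate treatment of clocks that are never reset.
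\end{abstract}

\section{Introduction}

To verify a liveness property of a timed automaton~\cite{AD}, one searches for an accepting cycle that can be repeated forever. A search over zones may go round such a cycle many times before any zone recurs. It is therefore useful to test directly whether a sequence of transitions $\sigma$ is \emph{$\omega$-iterable}, that is, can be executed infinitely many times in a row.

Deshpande et al.~\cite{DHSTW} gave such a test, running in time $O((|\sigma|+\log n)\cdot n^3)$ for $n$ clocks. It also yields the set $W$ of valuations from which $\sigma$ is $\omega$-iterable. The algorithm repeatedly squares the relation defined by $\sigma$, and the difficulty is to know when to stop. If $Z_k$ is the zone from which $\sigma$ can be executed $k$ times, one has to show that $Z_k$ reaches $W$ in quadratically many steps whenever $W\neq\emptyset$. Their proof first eliminates the clocks that are not reset. It then encodes paths of an unfolded constraint graph as trees, and excludes a certain pattern in these trees using regions and a bound on elapsed time.

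In this paper we argue from the limit instead. Call a constraint \emph{tight} if it holds on $W$ and its boundary touches $W$. There are at most $2n(n-1)$ tight constraints. Taking a convex combination of two executions shows that the tight constraints holding on $Z_k$ determine those holding on $Z_{k+1}$. So every step gains one until all of them hold. This is Lemma~\ref{lem:key}, and it replaces the whole analysis of paths.

The resulting test (Theorem~\ref{thm:main}) has the same squaring loop, cut-off and complexity as that of~\cite{DHSTW}. It ends with one additional zone computation. In exchange it needs no preprocessing, and it returns the exact zone $W$ for every $\sigma$, including those with clocks that are not reset.

For completeness we also verify the test in its original form, where that last computation is absent. With strict guards this requires lowering the bound $2n(n-1)$ to $n^2$. For this constant we do use a path argument, a short refinement of the known one. We also correct one case of the original preprocessing. Theorem~\ref{thm:main} depends on neither.

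\paragraph{Related work}
The squaring algorithm and the encoding of transitions are those of~\cite{DHSTW}, and the encoding goes back to Comon and Jurski~\cite{CJ}. Quadratic bounds on such fixpoint computations also appear in the robustness analysis of Jaubert and Reynier~\cite{JR}, and in the work of Busatto-Gaston et al.~\cite{BMRS} on controller synthesis, where strict constraints cost a factor of two. Zorzenon and Raisch~\cite{ZR1,ZR2} treat the corresponding question for non-strict constraints in P-time event graphs, and Bozga et al.~\cite{BIK} treat it over the integers. To our knowledge, all earlier proofs of the quadratic bound reason about paths in the unfolded graph.

Both ingredients of our proof are classical. Showing that some quantity becomes final in every round is the analysis of the Bellman--Ford algorithm, which extends to systems of equations with sums~\cite{GLRSSW,Knuth}. The convex combination expresses the principle of linear programming that constraints inactive at an optimum can be ignored~\cite{Schrijver}. What we contribute is their use on the limit zone.

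\paragraph{Organization of the paper}
Section~\ref{sec:prelim} recalls zones, and Section~\ref{sec:iter} describes $W$ as a fixpoint. Section~\ref{sec:tight} contains the convexity argument and the main theorem. Section~\ref{sec:orig} deals with the original form of the test.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a set of $n$ clocks. As in~\cite[Section~4]{DHSTW}, the count includes a reference clock $x_0$. A \emph{valuation} is a map $v:X\to\RR_{\ge0}$ with $v(x_0)=0$. A \emph{guard} is a conjunction of bounds $x\sim c$, where $x\neq x_0$, ${\sim}\in\{<,\le,\ge,>\}$ and $c\in\mathbb N$. An equality is a pair of bounds, and we may assume that a guard has at most two bounds per clock.

Control states play no role here, so a \emph{transition} is a pair $(g,R)$ of a guard and a set $R\subseteq X\setminus\{x_0\}$. It is executed from $v$ with delay $\delta\ge0$ by adding $\delta$ to all clocks except $x_0$, checking $g$, and setting the clocks of $R$ to $0$. A sequence of transitions is executed one transition after another.

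A \emph{difference constraint} has the form $p-q\prec c$, where $p,q$ are distinct real variables, ${\prec}\in\{<,\le\}$ and $c\in\mathbb Z$. A \emph{zone} is the set of solutions of finitely many such constraints. We use two textbook facts, and count arithmetic operations at unit cost.

\begin{fact}[\cite{BY,Dill}]\label{fact:dbm}
Let $S$ be a zone over $m$ variables. In time $O(m^3)$ one can decide whether $S$ is empty and, if it is not, compute its \emph{canonical constraints}. There is one, $p-q\prec c$, for each difference $p-q$ bounded above on $S$. The integer $c$ is the supremum of $p-q$ on $S$, and $\prec$ is strict exactly when the supremum is not attained. These constraints define $S$, and those involving only a given subset of the variables define the projection of $S$ on that subset.
\end{fact}

\begin{fact}[\cite{Schrijver}]\label{fact:lp}
The closure of a non-empty zone is a polyhedron. Hence a linear function bounded above on the zone attains its supremum on the closure.
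\end{fact}

We also use the following evident rule, valid for $0<\varepsilon\le1$:
\begin{equation}\label{eq:mix}
a\le c\ \text{ and }\ b\prec c\quad\Longrightarrow\quad(1-\varepsilon)a+\varepsilon b\prec c .
\end{equation}

\section{$\omega$-iterability}\label{sec:iter}

Fix a non-empty sequence of transitions $\sigma$.

\begin{definition}
The sequence $\sigma$ is \emph{$\omega$-iterable from} $v$ if the infinite sequence $\sigma\sigma\cdots$ has an execution starting in $v$. It is \emph{$\omega$-iterable} if this holds for some $v$.
\end{definition}

As in~\cite{DHSTW}, time is not required to diverge.

\subsection{Transformation relations}

A vector $v\in\RR^X$ is a \emph{loose valuation} if $v(x)\ge v(x_0)$ for all $x$. It stands for the valuation $\norm(v):x\mapsto v(x)-v(x_0)$. Time can then pass by lowering $x_0$ alone. For a transition $t=(g,R)$, let $G_t$ be the set of pairs $(v,v')$ of loose valuations such that
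\begin{itemize}
\item $v'(x_0)\le v(x_0)$;
\item $v(x)-v'(x_0)\sim c$ for every bound $x\sim c$ of $g$;
\item $v'(x)=v'(x_0)$ for $x\in R$, and $v'(x)=v(x)$ for $x\notin R\cup\{x_0\}$.
\end{itemize}
For $\sigma=t_1\cdots t_\ell$ put $G=G_{t_1}\cdot\ldots\cdot G_{t_\ell}$, where the dot is composition of relations. We write $\lleft(H)$ and $\rright(H)$ for the first and second projections of a relation~$H$.

\begin{lemma}\label{lem:rel}
For loose valuations $v,v'$, we have $(v,v')\in G$ iff $\sigma$ leads from $\norm(v)$ to $\norm(v')$ with total delay $v(x_0)-v'(x_0)$. The relation $G$ is a zone over $2n$ variables, and two such relations can be composed in time $O(n^3)$.
\end{lemma}
\begin{proof}
After the delay $v(x_0)-v'(x_0)$, a clock $x\ne x_0$ has the value $v(x)-v'(x_0)$. So the definition of $G_t$ restates the semantics of $t$, and delays add up under composition. Each $G_t$ is a zone. To compose two relations that are zones, conjoin them over $3n$ variables and project out the middle $n$ by Fact~\ref{fact:dbm}. \qed
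\end{proof}

\subsection{The limit zone}

For $Z\subseteq\RR^X$ let $\Pre(Z)=\lleft(G\cap(\RR^X\times Z))$. Put $Z_0=\RR^X$ and $Z_{k+1}=\Pre(Z_k)$. For $k\geq1$, the set $Z_k$ is the zone $\lleft(G^k)$.

Let $W$ be the set of all $v_0$ that begin an infinite sequence $v_0,v_1,\dots$ with every $(v_i,v_{i+1})$ in $G$. By Lemma~\ref{lem:rel}, a loose valuation $v$ is in $W$ iff $\sigma$ is $\omega$-iterable from $\norm(v)$. So $W$ is the set we want to compute. Directly from the definitions,
\[
Z_0\supseteq Z_1\supseteq Z_2\supseteq\dots\supseteq W
\qquad\text{and}\qquad \Pre(W)=W .
\]

\begin{lemma}\label{lem:fix}
If $Z_k=Z_l$ for some $k<l$, then $Z_k=W$. If $W\neq\emptyset$, then such $k$ and $l$ exist, so $W$ is a zone.
\end{lemma}
\begin{proof}
If $Z_k=Z_l$ then $Z_k=Z_{k+1}=\Pre(Z_k)$. Every point of $Z_k$ then has a successor in $Z_k$, so $Z_k\subseteq W$.

Now let $v\in W$. As $k$ grows, the canonical constraint of $Z_k$ on $x-y$ can only appear or become stronger. Its constant is an integer that is at least $v(x)-v(y)$, so it changes finitely often. Hence the sequence $(Z_k)$ is eventually constant. \qed
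\end{proof}

\section{Constraints touching the limit zone}\label{sec:tight}

Lemma~\ref{lem:fix} gives a bound that depends on the constants in the guards. We now remove this dependence.

\begin{definition}
Suppose $W\ne\emptyset$. A constraint $x-y\prec c$ is \emph{tight} if it holds on $W$ and $c$ is the supremum of $x-y$ on $W$. We write $T_k$ for the set of tight constraints that hold on $Z_k$.
\end{definition}

\begin{proposition}\label{prop:stab}
If $W\neq\emptyset$, then $Z_k=W$ for all $k\ge 2n(n-1)$.
\end{proposition}

The proposition will follow by counting from the next lemma.

\begin{lemma}\label{lem:key}
Suppose $W\neq\emptyset$. If $T_k=T_{k+1}$, then $T_{k+1}=T_{k+2}$.
\end{lemma}
\begin{proof}
Clearly $T_{k+1}\subseteq T_{k+2}$. Let $\varphi$ be a tight constraint $x-y\prec c$ that is not in $T_{k+1}$. We will find a point of $Z_{k+2}$ violating it.

Since $\varphi$ fails on $Z_{k+1}$, there is $(v,v')\in G$ such that $v$ violates $\varphi$ and $v'\in Z_k$. Since $\Pre(W)=W$, the zone $G\cap(W\times W)$ has left projection $W$. By Fact~\ref{fact:lp}, its closure contains a pair $(u,u')$ with $u(x)-u(y)=c$. For $0<\varepsilon\le1$ put
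\[
(w,w')=(1-\varepsilon)(u,u')+\varepsilon(v,v').
\]
Applying~\eqref{eq:mix} to the constraints of $G$ gives $(w,w')\in G$. Applying it to the negation of $\varphi$ shows that $w$ violates $\varphi$.

It remains to see that $w'\in Z_{k+1}$ when $\varepsilon$ is small. Let $\psi$ be one of the finitely many canonical constraints of $Z_{k+1}$. It holds on $W$, and $u'$ lies in the closure of $W$.
\begin{itemize}
\item If $\psi$ is tight, then $\psi\in T_{k+1}=T_k$, so $v'$ satisfies $\psi$. By~\eqref{eq:mix}, so does $w'$.
\item If $\psi$ is not tight, then $u'$ satisfies it with positive slack. Hence $w'$ satisfies it for all small $\varepsilon$.
\end{itemize}
Thus $w\in\Pre(Z_{k+1})=Z_{k+2}$ for small $\varepsilon$, and $\varphi\notin T_{k+2}$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:stab}]
Each ordered pair of distinct clocks has at most two tight constraints, one strict and one non-strict. By Lemma~\ref{lem:key}, the chain $T_0\subseteq T_1\subseteq\cdots$ grows at every step until it becomes constant, so it is constant from index $2n(n-1)$ on. By Lemma~\ref{lem:fix}, its final value contains all the tight constraints. These include the canonical constraints of $W$. Therefore $Z_k\subseteq W$ for $k\ge2n(n-1)$. \qed
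\end{proof}

If no guard is strict, then $W$ is closed and no strict constraint is tight. The same proof then gives the bound $n(n-1)$.

\begin{theorem}\label{thm:main}
Let $\sigma$ be any sequence of transitions over $n$ clocks. The following procedure decides whether $\sigma$ is $\omega$-iterable. If it is, the procedure returns the zone of exactly those valuations from which $\sigma$ is $\omega$-iterable.
\begin{enumerate}
\item Compute $G$.
\item For $k=0,1,2,\dots$ compute $G^{2^{k+1}}=G^{2^k}\cdot G^{2^k}$ and put $Z=\lleft(G^{2^{k+1}})$. Leave the loop when $Z=\emptyset$, or $Z=\lleft(G^{2^k})$, or $2^k>n^2$.
\item If $Z\neq\emptyset$ and $\Pre(Z)=Z$, accept and return $Z$. Otherwise reject.
\end{enumerate}
The running time is $O((|\sigma|+\log n)\cdot n^3)$.
\end{theorem}
\begin{proof}
If the procedure accepts, then $Z=W\ne\emptyset$ by Lemma~\ref{lem:fix}.

Conversely, suppose $W\ne\emptyset$. Then $Z$ is never empty. If the loop ends with $Z=\lleft(G^{2^k})$, then $Z=W$ by Lemma~\ref{lem:fix}. If it ends with $2^k>n^2$, then $2^{k+1}>2n(n-1)$, and $Z=W$ by Proposition~\ref{prop:stab}. As $\Pre(W)=W$, the procedure accepts.

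There are fewer than $|\sigma|$ compositions in step~1, at most $2\log_2n+2$ in step~2, and one projection in step~3. Each costs $O(n^3)$, as does comparing canonical constraints. \qed
\end{proof}

\section{The test in its original form}\label{sec:orig}

The procedure of~\cite{DHSTW} differs from ours in three ways. It omits step~3, it compares right projections as well as left ones, and it starts with a preprocessing that removes the clocks not reset by $\sigma$. We check these variations here. Let $M$ be the largest constant in $\sigma$.

\subsection{Omitting the last step}

\begin{theorem}\label{thm:orig}
The sequence $\sigma$ is $\omega$-iterable iff the equality test of step~2 succeeds, with $Z\neq\emptyset$, in the last round of the loop. In that case $Z=W$. If $\sigma$ resets every clock other than $x_0$, this remains true when the test also requires $\rright(G^{2^{k+1}})=\rright(G^{2^k})$.
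\end{theorem}

We need the graph reading of Fact~\ref{fact:dbm}~\cite{BY,Dill}. A constraint $p-q\prec c$ is an edge from $p$ to $q$ of weight $(\prec,c)$. The weight of a path has the sum of the constants as its constant, and it is strict if some edge is strict. Weights are ordered by constant, with $(<,c)$ below $(\le,c)$. In a non-empty zone no cycle has weight below $(\le,0)$, and the canonical constraint on $p-q$ is given by the least weight of a path from $p$ to $q$.

The proof below cuts a path at a repeated pair of clocks, as in~\cite{DHSTW}. One point is left open there. The part removed may have weight $(<,0)$, so the cut may lose the only strict edge. Such parts do occur in $\omega$-iterable sequences, for example in $(x=1,\{x\})(y<1,\{y\})$, along which $x-y$ decreases forever. We protect a strict edge by first reordering loops, a device also used in~\cite{ZR1}.

\begin{lemma}\label{lem:square}
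Let $H\subseteq\RR^X\times\RR^X$ be a zone, and suppose that some bounded set meets $\lleft(H^k)$ for every $k\geq 1$. Then $\lleft(H^k)=\lleft(H^{n^2})$ for all $k\ge n^2$.
\end{lemma}
\begin{proof}
Take vertices $(i,x)$ for $i\in\mathbb N$ and $x\in X$, and place copy number $i$ of the graph of $H$ on columns $i$ and $i+1$. The canonical constraint of $\lleft(H^k)$ on $x-y$ is given by the paths from $(0,x)$ to $(0,y)$ within copies $0,\dots,k-1$. By hypothesis, their constants are bounded below independently of $k$. So if there is any such path, there is an \emph{optimal} one $\pi$ in the infinite graph: it has least weight and, subject to that, fewest edges. An optimal path repeats no vertex. It suffices to show that $\pi$ uses only copies below $h=n^2$.

Suppose it uses an edge $e$ of a copy numbered $h$ or more. For $i\le h$ let $\pi_i$ be the maximal subpath around $e$ within the copies $\ge i$. It begins at some $(i,f_i)$ and ends at some $(i,g_i)$. We have
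\[
\pi_0=\pi,\qquad \pi_i=\alpha_i\,\pi_{i+1}\,\beta_i\quad(i<h),
\]
where $\alpha_i$ goes from column $i$ to column $i+1$ and $\beta_i$ goes back, both within the copies $\geq i$. Maximality is not used again. If $\pi$ has strict edges, mark one. By symmetry, assume that it does not lie in any $\beta_i$.

Among the $n^2+1$ clocks $f_0,\dots,f_h$, some clock $z$ occurs at $n+1$ indices $i_0<\dots<i_n$. These indices delimit $n$ consecutive blocks of $\alpha$'s, each leading from clock $z$ to clock $z$. Reordering the blocks, with the appropriate translations, gives an optimal path of the same form. So we may assume that the marked edge lies in no block except possibly the first.

Since no vertex is repeated, the $n$ clocks $g_{i_1},\dots,g_{i_n}$ all differ from $z$, and two of them coincide. We obtain $i<j$ with $(f_i,g_i)=(f_j,g_j)$ such that the stretches $\alpha_i\cdots\alpha_{j-1}$ and $\beta_{j-1}\cdots\beta_i$ avoid the marked edge. We can delete both stretches, or double both, translating $\pi_j$ by $j-i$ columns to the left or to the right. Neither operation can lower the constant of $\pi$, so the constants in the two stretches sum to $0$. Deleting them keeps the marked edge, and so gives a path of the same weight with fewer edges. This is a contradiction. \qed
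\end{proof}

\begin{proof}[of Theorem~\ref{thm:orig}]
If the test succeeds, then $Z=W$ by Lemma~\ref{lem:fix}. Conversely, let $W\neq\emptyset$. Any point of $W$ lies in every $\lleft(G^k)$, so by Lemma~\ref{lem:square} the left projections agree once $2^k>n^2$.

For the right projections, take an infinite execution and shorten every delay above $M+1$ to $M+1$. Each clock value is either unchanged or exceeds $M$ in both executions, so all guards still hold. If all clocks are reset, their values after each repetition of $\sigma$ are now at most $|\sigma|(M+1)$. Thus Lemma~\ref{lem:square} applies to the inverse of $G$. \qed
\end{proof}

\subsection{The preprocessing}

Call $\sigma$ \emph{slow} if some reset clock has a lower bound with a positive constant. The preprocessing of~\cite{DHSTW} rejects in three cases. Each concerns a clock $y$ that is not reset, and whose value therefore never decreases.
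\begin{enumerate}
\item[(a)] A lower bound and an upper bound on $y$ are incompatible. Then $\sigma$ cannot be executed twice.
\item[(b)] The sequence is slow and $y$ has an upper bound. Any two consecutive repetitions take at least one time unit, so the bound eventually fails.
\item[(c)] The bounds $y\le c$ and $y\ge c$ both occur, and a reset clock has the bound $x>0$. No time can pass after the first repetition, so $x>0$ fails in the third.
\end{enumerate}
Suppose none of these applies. If $\sigma$ is slow, the clocks that are not reset have only lower bounds, which are met by starting them above $M$. Removing these clocks preserves $\omega$-iterability, and Theorem~\ref{thm:orig} applies. The zone obtained is that of the reduced sequence.

If $\sigma$ is not slow, the original procedure accepts. This needs a correction: it accepts the transition $(x\le0\wedge y>0,\{x,y\})$, which cannot be executed twice. Acceptance is right provided that no upper bound has the constant $0$. To see this, start the reset clocks at $0$. If none of them has the bound $x>0$, give every other clock a value satisfying all its bounds, which exists as (a) fails, and use zero delays. Otherwise, as (a) and (c) fail, the bounds of each non-reset clock hold on some interval $(m,m+1)$ with $m\in\mathbb N$. Start that clock at $m$ and use the delays $\frac14,\frac18,\dots$ The sequences excluded by the proviso are handled by Theorem~\ref{thm:main}.

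\section{Conclusions}

The polynomial test for $\omega$-iterability rests on two properties of zones: they are convex, and they are described by quadratically many linear forms. The proof of Theorem~\ref{thm:main} uses nothing about $\sigma$ except that its relation is a zone. It therefore applies unchanged to guards that compare two clocks. Paths in the unfolded graph were needed only to gain a factor of two for strict guards, which saves the algorithm a single zone computation.

\end{document}
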